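\documentclass{amsart}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\PP}{\mathbb{P}^3}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\cali}{\mathcal{I}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\End}{\mathcal{E}nd\,}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Moduli components via symplectic triples]
{Moduli components of stable rank 2 bundles on $\mathbb{P}^3$ via symplectic triples}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A.~Tikhomirov, S.~Tikhomirov and D.~Vasiliev constructed two infinite series $\Sigma_0$ and $\Sigma_1$ of irreducible components of the moduli spaces $\calb(e,n)$ of stable rank 2 bundles on $\PP$ with $c_1=e\in\{0,-1\}$ and $c_2=n$. We give a short proof of both of their theorems at once. The middle term of the monad, its symplectic form and its section are deformed as a single object, and two short exact sequences show that these deformations are unobstructed and induce all deformations of the rank 2 bundle. No theorem on the moduli of instantons is needed. The proof covers a wider range of parameters, and gives components for all $n\ge102$ if $e=0$ and for all even $n\ge114$ if $e=-1$.
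\end{abstract}

\maketitle

\section{Introduction}\label{section 1}

Let $e\in\{0,-1\}$, and write $\calb(e,n)$ for the moduli scheme of stable rank 2 vector bundles on $\PP$ with $c_1=e$ and $c_2=n$. Its expected dimension is $8n-3+2e$. Starting from disjoint lines and disjoint conics, R.~Hartshorne \cite[Ex.~4.3.1, 4.3.2]{H} found components of this dimension: the instanton components $I_m\subset\calb(0,m)$ and the components $\calb_0(-1,2m)\subset\calb(-1,2m)$. In 1988 L.~Ein \cite{Ein} obtained further components from monads whose outer terms are line bundles and whose middle term is a sum of four line bundles. In 2017 C.~Almeida, M.~Jardim, A.~Tikhomirov and S.~Tikhomirov \cite{AJTT} took a rank 4 symplectic instanton with $c_2=1$ as the middle term, and obtained components of $\calb(0,a^2+1)$.

In 2018 A.~Tikhomirov, S.~Tikhomirov and D.~Vasiliev \cite{TTV} studied the monads
\begin{equation}\label{monad}
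0\to\calo(e-a)\xrightarrow{s}F\xrightarrow{{}^ts}\calo(a)\to0,
\end{equation}
where $F$ is a symplectic deformation of a sum $\cale_1\oplus\cale_2$ of two bundles from Hartshorne's components. Let $m\ge1$ and $\varepsilon\in\{0,1\}$. Their main theorem \cite[Thm.~3]{TTV} says that, for $e=0$ and
\begin{equation}\label{old range}
5\le a\le12,\ \ m+\varepsilon\le a-4,\qquad\text{or}\qquad a\ge12,\ \ m+\varepsilon\le a+1,
\end{equation}
these monads give a component of $\calb(0,n)$, $n=a^2+2m+\varepsilon$, of dimension $4\binom{a+3}{3}+(2m+\varepsilon)(10-a)-11$. The resulting series $\Sigma_0$ differs from the earlier ones and has a member for each $n\ge146$. Their second theorem \cite[Thm.~6]{TTV} gives an analogous series $\Sigma_1$ for $e=-1$ and $a\ge2(m+\varepsilon)+3$. Other components have been found since \cite{FJ,FS}, but we know of no other proof of these two theorems.

The proof in \cite{TTV} has two parts. The first establishes vanishing properties of $\cale_1\oplus\cale_2$. It uses degenerations to non-locally free sheaves, a theorem on the boundary of the instanton moduli space \cite{JMT}, and the smoothness of that space \cite{JV}. The second takes a versal deformation of $\cale_1\oplus\cale_2$, its symplectic locus and a Quot scheme over it, and then compares several Kodaira--Spencer maps.

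Our purpose is to simplify both parts, for the two values of $e$ together. For the first part, a short induction shows that bundles coming from \emph{general} lines or conics already have all the required properties. No degeneration of sheaves is needed, and neither is \cite{JMT} or \cite{JV}. For the second part, we deform the triple $(F,\omega,s)$, where $\omega$ is the symplectic form. Its sheaf of infinitesimal automorphisms is $\frg=S^2(\ker{}^ts)(-e)$. The sequences \eqref{g1} and \eqref{g2} below show that $H^2(\frg)=0$ and that $H^1(\frg)$ maps onto the tangent space of $\calb(e,n)$. They also identify the excess over the expected dimension as $h^0(F(a-4-e))$. The results are Theorems \ref{Thm A} and \ref{Thm B}, which contain the two theorems of \cite{TTV}.

Several ingredients are borrowed. The monads \eqref{monad} and the choice of $\cale_1\oplus\cale_2$ come from \cite{AJTT,TTV}. Lemma \ref{postulation} is proved by the method of Hartshorne and Hirschowitz \cite{HH}, and for lines it is an easy special case of their theorem. The proof of \eqref{V3} follows the computations in \cite[\S4]{H} and \cite[Prop.~1]{TTV}. The sequences \eqref{g1} and \eqref{g2} are a variant of the symmetric square of the monad, which \cite{TTV} uses, after Le Potier, to compute the tangent space. Deforming a bundle with extra structure by means of its adjoint bundle is classical (cf.\ \cite{R}). All of these ingredients are proved below in the form in which they are used.

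The article is arranged as follows. Section \ref{section 2} proves the vanishing properties. Section \ref{section 3} contains the construction and the deformation argument. In Section \ref{section 4} we deduce the two theorems, and in Section \ref{section 5} we list the components with small $c_2$.

\medskip
\noindent
\textbf{Conventions and notation}.
\begin{itemize}
\item The base field is $\mathbb{C}$. We write $\calo=\calo_{\PP}$ and $H^i_*(G)=\bigoplus_tH^i(G(t))$. The integers $e\in\{0,-1\}$ and $a\ge5$ are fixed.
\item A rank 2 bundle $E$ with $c_1=e$, $c_2=n$ is stable if and only if $h^0(E)=0$. In that case $h^0(\End E)=1$, $1-\chi(\End E)=8n-3+2e$, and $T_{[E]}\calb(e,n)=H^1(\End E)$ is the space of first order deformations of $E$ (see \cite[\S\S3--4]{H}, \cite[Cor.~4.5.2]{HL}).
\item A sheaf $G$ is $d$-regular if $h^i(G(d-i))=0$ for all $i\ge1$. Then $G(t)$ is globally generated for $t\ge d$ and has no higher cohomology for $t\ge d-1$ \cite[Lecture~14]{M}.
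\end{itemize}

\section{Some properties of bundles obtained from lines and conics}\label{section 2}

\begin{lemma}\label{postulation}
Let $d\ge1$, and let $Y\subset\PP$ be a general union of lines, or a general union of conics, with $\deg Y\le2d-2$. Then $h^1(\cali_Y(d))=0$.
\end{lemma}

\begin{proof}
The assertion means that $H^0(\calo(d))\to H^0(\calo_Y(d))$ is surjective. For disjoint unions this property is open, and it is preserved when components are removed. So it is enough to find one such $Y$ of degree $2d-2$. We use induction on $d$; for $d=1$ the union is empty.

For $d\ge2$ take $Y=C\sqcup Y'$, where $C$ lies on a smooth surface $S$ specified below and the components of $Y'$ are general. Put $Z=Y'\cap S$ and $L=\calo_S(d)(-C)$. There is an exact sequence
$$
0\to\cali_{Y'}(d-\deg S)\to\cali_Y(d)\to\cali_{Z,S}\otimes L\to0.
$$
We choose $S$ and $C$ as follows.
\begin{itemize}
\item For conics, $S$ is a plane and $C$ is one conic. Then $L=\calo_{\mathbb{P}^2}(d-2)$ and $\#Z=2d-4\le\binom d2=h^0(L)$.
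\item For lines and $d\ge3$, $S$ is a quadric and $C$ consists of four lines of one ruling. Then $L=\calo_S(d-4,d)$ and $\#Z=4(d-3)\le(d+1)(d-3)=h^0(L)$. For $d=2$ take two lines of the ruling instead, so that $Y'$ is empty and $L=\calo_S(0,2)$.
\end{itemize}
In each case $h^1(L)=0$. Each component of $Y'$ meets $S$ in two points, and any two general points of $S$ arise in this way. Thus $Z$ is a general set of at most $h^0(L)$ points, and so $h^1(\cali_{Z,S}\otimes L)=0$. Also $h^1(\cali_{Y'}(d-\deg S))=0$, by induction or because $Y'$ is empty. The lemma follows.
\end{proof}

Let $m\ge1$, and let $Y$ be a disjoint union of $m+1$ lines if $e=0$, or of $m+1$ smooth conics if $e=-1$. The canonical sheaf of $Y$ is $\calo_Y(-2-e)$, so the Serre construction \cite[Thm.~1.1]{H} gives a rank 2 bundle $\cale$ with $c_1=e$, $c_2=(1-e)m$ and an exact sequence
\begin{equation}\label{Serre}
0\to\calo(e-1)\to\cale\to\cali_Y(1)\to0.
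\end{equation}
The curve $Y$ lies in no plane, and $H^1(\cale(t))=H^1(\cali_Y(t+1))$ is a quotient of $H^0(\calo_Y(t+1))$. Together with Serre duality and $\cale^\vee=\cale(-e)$, this gives
\begin{equation}\label{basic vanish}
h^0(\cale)=0,\quad h^1(\cale(t))=0\ \ (t\le-2),\quad h^2(\cale(t))=h^3(\cale(t))=0\ \ (t\ge-1).
\end{equation}
In particular $\cale$ is stable. We denote by $\calh_m$ the component of the moduli space containing these bundles, that is, $I_m$ if $e=0$ and $\calb_0(-1,2m)$ if $e=-1$.

\begin{proposition}\label{Prop vanish}
Assume that, for $i=1,2$,
\begin{equation}\label{range}
1\le m_i\le2a-9\ \ \text{if}\ \ e=0,\qquad 1\le m_i\le a-4\ \ \text{if}\ \ e=-1.
\end{equation}
Then, for general $([\cale_1],[\cale_2])\in\calh_{m_1}\times\calh_{m_2}$, the bundle $F=\cale_1\oplus\cale_2$ satisfies
\begin{gather}
h^0(F)=0,\qquad h^1(F(-t))=0\ \ \text{for}\ \ 2\le t\le a,\label{V1}\\
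h^1(F(a-4-e))=0,\label{V2}\\
h^2(\End F)=h^3(\End F)=0.\label{V3}
\end{gather}
\end{proposition}

\begin{proof}
By semicontinuity one such pair suffices. Let $\cale_1,\cale_2$ be given by \eqref{Serre} with general curves $Y_1,Y_2$; in particular $Y_1\cap Y_2=\emptyset$. Then \eqref{V1} follows from \eqref{basic vanish}. For $d=a-3-e$, condition \eqref{range} gives $\deg Y_i\le2d-2$. Hence $h^1(\cale_i(d-1))=h^1(\cali_{Y_i}(d))=0$ by Lemma \ref{postulation}, and this is \eqref{V2}.

For $i,j\in\{1,2\}$, tensoring the sequence \eqref{Serre} for $\cale_i$ with $\cale_j(-e)$ gives
$$
0\to\cale_j(-1)\to\cale_i^\vee\otimes\cale_j\to\cale_j(1-e)\to\cale_j(1-e)|_{Y_i}\to0.
$$
In view of \eqref{basic vanish}, to prove \eqref{V3} we only need $h^1(\cale_j(1-e)|_{Y_i})=0$. If $i=j$, this restriction is the normal bundle $\calo_{Y_i}(1)\oplus\calo_{Y_i}(1-e)$. If $i\ne j$, it is an extension of $\calo_{Y_i}(2-e)$ by $\calo_{Y_i}$, by \eqref{Serre}. In both cases $h^1=0$, because the components of $Y_i$ are smooth rational curves.
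\end{proof}

\begin{remark}
Put $k=m_1+m_2$. Then $c_2(F)=(1-e)k+e^2$, and Riemann--Roch gives
\begin{equation}\label{RR}
\chi(F(t))=2\binom{t+3}{3}+2\binom{t+e+3}{3}-k\bigl((1-e)(t+1)+1\bigr).
\end{equation}
\end{remark}

\section{Construction of stable rank two bundles and their deformations}\label{section 3}

A \emph{symplectic triple} $(F,\omega,s)$ consists of a rank 4 bundle $F$ on $\PP$, an everywhere nondegenerate alternating form $\omega:\wedge^2F\to\calo(e)$, and a nowhere vanishing morphism $s:\calo(e-a)\to F$. Families of triples over a base scheme are defined in the same way. We call a triple \emph{admissible} if $F$ satisfies \eqref{V1}--\eqref{V3}.

Let $F$ carry such a form $\omega$ and satisfy \eqref{V1}--\eqref{V3}. Since $F^\vee=F(-e)$, Serre duality and \eqref{V1} give
$$
h^2(F(a-5-e))=h^1(F(1-a))=0,\qquad h^3(F(a-6-e))=h^0(F(2-a))=0.
$$
With \eqref{V2}, this says that $F$ is $(a-3-e)$-regular. Therefore
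\begin{equation}\label{regular}
F(a-e)\ \text{is globally generated},\qquad h^i(F(t))=0\ \ (i\ge1,\ t\ge a-4-e).
\end{equation}
As the rank of $F$ exceeds $3$, a general section of $F(a-e)$ vanishes nowhere. In particular, the bundle $\cale_1\oplus\cale_2$ of Proposition \ref{Prop vanish}, with the sum of the forms $\wedge^2\cale_i\simeq\calo(e)$, extends to an admissible triple.

Now fix any admissible triple. The map ${}^ts=\omega(s,\cdot):F\to\calo(a)$ is surjective and ${}^ts\circ s=0$, so we have a monad \eqref{monad}. Its cohomology bundle $E$ is defined by
\begin{equation}\label{display}
0\to K\to F\xrightarrow{{}^ts}\calo(a)\to0,\qquad 0\to\calo(e-a)\xrightarrow{s}K\to E\to0.
\end{equation}
It has rank 2, $c_1(E)=e$ and $h^0(E)=h^0(K)=0$. Hence
\begin{equation}\label{n}
[E]\in\calb(e,n),\qquad n=c_2(F)-e^2+a(a-e).
\end{equation}

Let a product $uv$ act on $F$ by $x\mapsto\omega(x,u)v+\omega(x,v)u$. This identifies $S^2F(-e)$ with the direct summand of $\End F$ formed by the endomorphisms which preserve $\omega$ infinitesimally. Let $\frg\subset S^2F(-e)$ consist of those which kill $s$. Thus $\frg$ is the sheaf of infinitesimal automorphisms of the triple.

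Locally write $F=K\oplus\calo f$ with ${}^ts(f)=1$. Evaluation at $s$ kills $S^2K$, sends $fu$ to $u$ for $u\in K$, and sends $f^2$ to $2f$. So $\frg=S^2K(-e)$, and we have an exact sequence
\begin{equation}\label{g1}
0\to\frg\to S^2F(-e)\to F(a-e)\to0.
\end{equation}
A local section of $\frg$ preserves $K$ and kills $s$, so it acts on $E$. This action is the natural surjection $\rho:S^2K(-e)\to S^2E(-e)$, whose kernel consists of the multiples of $s$:
\begin{equation}\label{g2}
0\to K(-a)\to\frg\xrightarrow{\rho}S^2E(-e)\to0.
\end{equation}

From \eqref{g1}, \eqref{V3} and \eqref{regular} we get
\begin{equation}\label{H2g}
H^2(\frg)=H^3(\frg)=0.
\end{equation}
For $i=2,3$, the first sequence in \eqref{display} and Serre duality give
$$
h^i(K(-a))=h^i(F(-a))=h^{3-i}(F(a-4-e)).
$$
By \eqref{regular} this number is $0$ for $i=2$ and $\chi(F(a-4-e))$ for $i=3$. Since $\End E=\calo\oplus S^2E(-e)$, the cohomology sequence of \eqref{g2} now shows that
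\begin{gather}
\rho:H^1(\frg)\to H^1(\End E)\ \ \text{is surjective},\label{onto}\\
h^2(\End E)=\chi(F(a-4-e)),\qquad h^3(\End E)=0.\label{h2End}
\end{gather}

\begin{theorem}\label{Thm smooth}
Let $E$ be the cohomology bundle of an admissible triple $(F,\omega,s)$. Then $\calb(e,n)$ is smooth at $[E]$, of dimension
\begin{equation}\label{dim}
8n-3+2e+\chi(F(a-4-e)).
\end{equation}
All points of some open neighbourhood of $[E]$ are cohomology bundles of admissible triples whose rank 4 bundle has the same Hilbert polynomial as $F$.
\end{theorem}

\begin{proof}
\emph{Deformations of the triple.} Let $A'\to A$ be a surjection of Artin local $\mathbb{C}$-algebras with one-dimensional kernel $\mathbb{C}\delta$, and let $\tau$ be a deformation of the triple over $A$. Locally on $\PP$, the section of $\tau$ is the first vector of a symplectic frame, so $\tau$ lifts locally to $A'$. Such a frame extends to any given lifting: lift the other three vectors and apply the symplectic Gram--Schmidt process. Hence any two liftings are locally isomorphic. The automorphisms of a lifting which induce the identity on $\tau$ are the maps $1+\delta\phi$ with $\phi\in\frg$. The obstruction to gluing the local liftings is therefore a \v{C}ech class in $H^2(\frg)$. By \eqref{H2g}, $\tau$ lifts to $A'$.

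Over the dual numbers $\mathbb{C}[\delta]$, a 1-cocycle $(\phi_{ij})$ of $\frg$ defines a deformation of the triple with gluing maps $1+\delta\phi_{ij}$. Its cohomology bundle has gluing maps $1+\delta\rho(\phi_{ij})$. By \eqref{onto}, every first order deformation of $E$ arises in this way.

\emph{A parameter space.} By \eqref{regular} we can choose sections $s_1=s,s_2,\dots,s_N$ which generate $F(a-e)$. Their Gram matrix $M_0=(\omega(s_i,s_j))$ is a skew-symmetric $N\times N$ matrix of forms of degree $2a-e$. In the affine space of all such matrices, take the closed subscheme on which all $5\times5$ minors vanish identically. Let $T$ be its open subscheme of matrices having rank 4 and nonzero first row at every point of $\PP$.

A point $M$ of $T$, with values in any scheme, is a map $\calo(e-a)^N\to\calo(a)^N$ with locally free cokernel. So $\calo(e-a)^N/\ker M$ is a rank 4 bundle, compatible with base change, on which $M$ induces a nondegenerate form with values in $\calo(e)$. This construction is inverse to taking the Gram matrix. Thus $T$ parametrizes triples equipped with $N$ generating sections, the first of which is the section of the triple.

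Since $h^1(F(a-e))=0$, the sections $s_2,\dots,s_N$ can be lifted at every step $A'\to A$, and they continue to generate by Nakayama's lemma. By the first part of the proof and the infinitesimal criterion, $T$ is smooth at $M_0$. For the same reason, every first order deformation of the triple comes from a tangent vector to $T$.

\emph{The modular morphism.} Shrink $T$ to a smooth irreducible neighbourhood of $M_0$ consisting of admissible triples. Their cohomology bundles define a morphism $\Phi:T\to\calb(e,n)$, and we have shown that $d\Phi$ is surjective at $M_0$. Embed a neighbourhood $U$ of $[E]$ as a closed subscheme in a smooth irreducible variety $V$ of dimension $\dim T_{[E]}\calb(e,n)$. Then $\Phi^{-1}(U)\to V$ is smooth at $M_0$, so its image contains a neighbourhood of $[E]$ in $V$. This image lies in $U$, hence $U=V$. This proves the smoothness and the last assertion. The dimension is $h^1(\End E)$, which equals \eqref{dim} by \eqref{h2End}.
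\end{proof}

\section{The series of components with even and odd determinant}\label{section 4}

Let $F=\cale_1\oplus\cale_2$ be as in Proposition \ref{Prop vanish}, put $k=m_1+m_2$, and let $s$ be \emph{any} nowhere vanishing section of $F(a-e)$. By Theorem \ref{Thm smooth} and \eqref{n}, the cohomology bundle $E$ of \eqref{monad} lies on a unique irreducible component
$$
\calm_n\subset\calb(e,n),\qquad n=(1-e)k+a(a-e).
$$
We denote the set of these components by $\Sigma_0$ for $e=0$ and by $\Sigma_1$ for $e=-1$.

\begin{proposition}\label{Prop new}
The component $\calm_n$ is not one of the components $I_n$ or $\calb_0(-1,n)$, nor one of those of \cite{Ein} or \cite{AJTT}.
\end{proposition}

\begin{proof}
By Theorem \ref{Thm smooth}, a general $[E']\in\calm_n$ comes from an admissible triple whose bundle $F'$ satisfies \eqref{RR}. From \eqref{display} we get an exact sequence of graded modules
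\begin{equation}\label{module}
H^0_*(F')\to H^0_*(\calo(a))\to H^1_*(E')\to H^1_*(F')\to0.
\end{equation}
Hence $h^1(E'(-2))=\binom{a+1}{3}>0$. By \eqref{basic vanish} and semicontinuity, this excludes $I_n$ and $\calb_0(-1,n)$.

A general bundle of a component from \cite{AJTT} has $c_1=0$ and $c_2=b^2+1$, and comes from a monad $\calo(-b)\to G\to\calo(b)$ with $h^0(G(-2))=h^1(G(-2))=0$. So its twist by $-2$ has $h^1=\binom{b+1}{3}$. If this component were $\calm_n$, we would have $b=a$ and then $k=1$, whereas $k\ge2$.

For a general bundle of an Ein component the middle term of the monad splits, so the analogue of \eqref{module} shows that its module $H^1_*$ is cyclic. Suppose that $H^1_*(E')$ is cyclic. Its generator has degree at most $-2$, and by \eqref{module} its image generates $H^1_*(F')$. As $h^1(F'(-2))=0$, we get $h^1(F'(-1))=0$. Also $h^3(F'(-1))=h^0(F'(-3-e))=0$. This contradicts $\chi(F'(-1))=-k<0$.
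\end{proof}

\begin{theorem}\label{Thm A}
Let $e=0$, $a\ge5$, $1\le m_1,m_2\le2a-9$, $k=m_1+m_2$ and $n=a^2+k$. Then $[E]$ is a smooth point of $\calb(0,n)$, and the component $\calm_n$ containing it has dimension
$$
4\binom{a+3}{3}+k(10-a)-11.
$$
A general bundle of $\calm_n$ is the cohomology of a monad \eqref{monad} whose middle term is a rank 4 symplectic instanton with $c_2=k$. The series $\Sigma_0$ is infinite and has no member in common with $\{I_n\}$ or with the series of \cite{Ein} and \cite{AJTT}. It contains a component of $\calb(0,n)$ for every $n\ge102$.
\end{theorem}

\begin{theorem}\label{Thm B}
Let $e=-1$, $a\ge5$, $1\le m_1,m_2\le a-4$, $k=m_1+m_2$ and $n=a(a+1)+2k$. Then $[E]$ is a smooth point of $\calb(-1,n)$, and the component $\calm_n$ containing it has dimension
$$
4\binom{a+3}{3}+2\binom{a+3}{2}-k(2a-19)-17.
$$
A general bundle of $\calm_n$ is the cohomology of a monad \eqref{monad} whose middle term is a rank 4 bundle with an $\calo(-1)$-valued symplectic form. The series $\Sigma_1$ is infinite and has no member in common with $\{\calb_0(-1,n)\}$ or with the series of \cite{Ein}. It contains a component of $\calb(-1,n)$ for every even $n\ge114$.
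\end{theorem}

\begin{proof}[Proof of Theorems \ref{Thm A} and \ref{Thm B}]
For $e=0$, the instanton conditions on the middle term $F'$ are $h^0(F'(-1))=h^1(F'(-2))=0$ and their Serre duals, and they follow from \eqref{V1}. In view of Theorem \ref{Thm smooth} and Proposition \ref{Prop new}, only the numerical claims remain. By \eqref{dim} and \eqref{RR},
$$
\dim\calm_n=
\begin{cases}
8n-3+4\binom{a-1}{3}-k(a-2),& e=0,\\[2pt]
8n-5+2\binom{a}{3}+2\binom{a-1}{3}-k(2a-3),& e=-1.
\end{cases}
$$
The identity $\binom{x+3}{3}-\binom{x-1}{3}=2x^2+2$, for $x=a$ and $x=a+1$, turns these expressions into the stated ones.

Now let $a\ge10$, and take $m_1=\lfloor k/2\rfloor$, $m_2=\lceil k/2\rceil$. For $e=0$, every $k$ with $2\le k\le2a+2$ is allowed, since $a+1\le2a-9$. So $n$ takes all values from $a^2+2$ to $(a+1)^2+1$, and these intervals cover all $n\ge102$. For $e=-1$, every $k$ with $2\le k\le a+2$ is allowed, since $a+2\le2(a-4)$. So $n$ takes all even values from $a(a+1)+4$ to $(a+1)(a+2)+2$, and these intervals cover all even $n\ge114$.
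\end{proof}

\begin{remark}
The theorems of \cite{TTV} are the case $m_1=m$, $m_2=m+\varepsilon$. Indeed, \eqref{old range} implies $m+\varepsilon\le2a-9$, and $a\ge2(m+\varepsilon)+3$ implies $m+\varepsilon\le a-4$. For $e=0$ and $n\ge146$, the parameters chosen in the last proof have $a\ge12$ and $m_2\le a+1$. They satisfy \eqref{old range}, so these components belong to the series $\Sigma_0$ as originally defined in \cite{TTV}.
\end{remark}

\section{Examples with small values of $c_2$}\label{section 5}

The table lists the components given by Theorem \ref{Thm A} for $n<102$ and by Theorem \ref{Thm B} for $n<114$. Here $k=n-a^2$ for $e=0$, and $k=(n-a^2-a)/2$ with $n$ even for $e=-1$. We do not treat the sporadic examples of \cite[\S5]{TTV}, whose parameters lie outside \eqref{range} except for the one with $n=34$.

\begin{center}
\begin{tabular}{c|cc|cc}
 & \multicolumn{2}{c|}{$e=0$} & \multicolumn{2}{c}{$e=-1$}\\
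$a$ & $n$ & $\dim\calm_n$ & $n$ & $\dim\calm_n$\\ \hline
5 & 27 & $223$ & 34 & $281$\\
6 & 38--42 & $325+4k$ & 46--50 & $391+7k$\\
7 & 51--59 & $469+3k$ & 60--68 & $553+5k$\\
8 & 66--78 & $649+2k$ & 76--88 & $753+3k$\\
9 & 83--99 & $869+k$ & 94--110 & $995+k$
\end{tabular}
\end{center}

\end{document}
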